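\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\otimes}
\newcommand{\bn}{\mathbf n}
\newcommand{\te}{\tilde e}
\newcommand{\thh}{\tilde h}
\newcommand{\tf}{\tilde f}
\newcommand{\tx}{\tilde x}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}
\title[The PBW filtration and free fermions]
{The PBW filtration for $\slth$ and free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of E.~Feigin's theorem on the PBW filtration of the
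level $k$ vacuum module of $\slth$. The theorem describes the associated graded
space by generators and relations and gives a fermionic formula for its character.
We send the currents to quadratic elements of an exterior algebra. Completeness
of the relations then comes down to the rearrangement inequality, and the
character formula to products of Vandermonde determinants.
\end{abstract}

\maketitle

\section*{Introduction}
Fix an integer $k\ge1$. Let $L_k$ be the irreducible vacuum module of level $k$
over $\slth$, with highest weight vector $v_k$, and write $x_n=x\T t^n$ for
$x\in\slt$. The term $F_s$ of the PBW filtration is the span of the vectors
obtained from $v_k$ by applying at most $s$ operators $x_n$, $n<0$. These
operators commute on $L_k^{gr}=\bigoplus_s F_s/F_{s-1}$, so
$$
L_k^{gr}=R/N_k,\qquad R=\C[\te_n,\thh_n,\tf_n]_{n<0},
$$
for an $\slt$-stable ideal $N_k$. There are three gradings:
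$\deg_u\tx_n=1$, $\deg_q\tx_n=-n$, and $\deg_z\tx_n=2,0,-2$ for $x=e,h,f$.
Put $\tx(w)=\sum_{n\ge0}\tx_{-n-1}w^n$. Let $I_k$ be the smallest $\slt$-stable
ideal containing the coefficients of $\te(w)^{k+1}$, and let $A_k=R/I_k$.
Our subject is the main result of \cite{F}.

\begin{theo*}[E.~Feigin]
$\phantom{a}$
\begin{enumerate}
\item $N_k=I_k$, that is, $L_k^{gr}\simeq A_k$ as $R$-modules.
\item The character $\ch_{q,z,u}L_k^{gr}$ equals
\begin{multline}\label{formula}
\sum_{\bn^+,\bn^0,\bn^-\in\Z_{\ge0}^k}
u^{|\bn^+|+|\bn^0|+|\bn^-|}\,z^{2(|\bn^+|-|\bn^-|)}\\
\times\frac{q^{\frac12(\bn^+A\bn^++\bn^0A\bn^0+\bn^-A\bn^-)+\bn^+B\bn^0+\bn^0B\bn^-}}
{(q)_{\bn^+}(q)_{\bn^0}(q)_{\bn^-}},
\end{multline}
where $A_{l,m}=2\min(l,m)$, $B_{l,m}=\max(0,l+m-k)$, $|\bn|=\sum_l ln_l$ and
$(q)_\bn=\prod_l\prod_{j=1}^{n_l}(1-q^j)$.
\item The auxiliary spaces $B_k$, $C_k$, $D_k$ (see Section \ref{BCD}) have the
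same character.
\end{enumerate}
\end{theo*}

The proof in \cite{F} is a circle of character inequalities passing through
$B_k$, $C_k$ and $D_k$. It quotes the Gordon filtration and the structure of
principal subspaces of lattice vertex algebras. It also takes two limits, one of
which deforms $\slt$ inside $\mathfrak{sl}_4$ in the Frenkel--Kac realization.
Part (1) is now known as the classical freeness of $L_k$. Van Ekeren and Heluani
\cite{EH} deduce it from the monomial basis of Meurman and Primc. The difficulty
there lies in linear independence, which is proved in \cite{MP,FKLMM,PT}.
Linshaw and Song \cite{LS} obtain (1), for all $\mathfrak{sp}_{2n}$, from their
standard monomial theory for arc spaces. The analogue of (1) also holds for
$\mathfrak{sl}_n$ at level one \cite{Ka}, and fails for $E_8$ at level one \cite{SZ}.

We use none of these results. The Fock representation gives a homomorphism $\rho$
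from $R$ to an exterior algebra with $I_k\subset N_k\subset\ker\rho$, and the rest
is elementary algebra. The main new point is to label the generators of $R$ by
intervals $[i,j]$ and to give them the weight $(i+j)^2$. A single inequality for
this weight shows both that certain monomials span $A_k$ and that their images
under $\rho$ are independent. For (2) we compute the leading terms of linear
functionals on $A_k$ exactly, so that no limits or intermediate algebras are needed.

Several ingredients are borrowed. For a single current, the embedding into an
exterior algebra is due to Pogudin \cite{P}, and free fermions also underlie
\cite{FF,LS}. The monomials of Section 2, and the principle of spanning by
leading terms of relations, come from \cite{MP}. The filtration in Section 3 is a
form of the Gordon filtration \cite{FS,FJMMT}, and the projection used there
follows an idea of Georgiev \cite{G}. Counting the factors $\thh$, and numbering
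the fermions of $\thh$ in reverse order, are adapted from \cite{F}.

The plan is as follows.

Section 1 constructs $\rho$.

Section 2 proves part (1).

Section 3 proves parts (2) and (3). It is independent of Section 2 and yields (1)
once more, so Sections 1 and 3 alone contain a proof of the whole theorem.

\section{Preliminaries and definitions}
\subsection{The relations.}
We take $e=E_{12}$, $h=E_{22}-E_{11}$, $f=-E_{21}$. The signs of $h$ and $f$ are
chosen so that $\exp(y\ad E_{21})e=e+yh+y^2f$. Set
$$
J(w,y)=\te(w)+y\thh(w)+y^2\tf(w).
$$
The coefficients of $\te(w)^{k+1}$ are highest weight vectors for $\slt$.
Hence $I_k$ is generated by the coefficients of $J(w,y)^{k+1}$.

\subsection{Free fermions.}
Let $\Lambda$ be the exterior algebra on $\psi^a_i,\phi^a_i$, where $1\le a\le k$
and $i\ge0$. Put
$$
\psi^a_+(w)=\sum_{r\ge0}\psi^a_{2r}w^r,\qquad
\psi^a_-(w)=\sum_{r\ge0}\psi^a_{2r+1}w^r,
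$$
and define $\phi^a_\pm(w)$ likewise. Let $\rho:R\to\Lambda$ be the algebra
homomorphism given by
\begin{equation}\label{rho}
\rho(J(w,y))=\sum_{a=1}^k\bigl(\psi^a_+(w)+y\psi^a_-(w)\bigr)
\bigl(\phi^a_+(w)+y\phi^a_-(w)\bigr).
\end{equation}

\begin{lem}\label{fock}
$I_k\subset N_k\subset\ker\rho$.
\end{lem}
\begin{proof}
View $\Lambda$ as the Fock space of charged free fermions
$\Psi^a_1$, $\Psi^a_2$, $\Psi^{*a}_1$, $\Psi^{*a}_2$. The parts of these fields with
non-negative powers of $w$ are the multiplications by
$\psi^a_+$, $\psi^a_-$, $-\phi^a_-$, $\phi^a_+$ respectively. Their other
coefficients are odd partial derivatives, chosen so that the only non-zero
anticommutators are
$[\Psi^a_\alpha(w),\Psi^{*a}_\alpha(w')]_+=\sum_{n\in\Z}w^{-n-1}(w')^n$.
It is classical \cite{Fr,KP} that
$$
\sum_{n\in\Z}(E_{\alpha\beta})_nw^{-n-1}=\sum_{a=1}^k:\!\Psi^a_\alpha(w)\Psi^{*a}_\beta(w)\!:
$$
defines a level $k$ action of $\slth$, in which $\slt\T\C[t]$ kills $1$. The
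current $e(w)=\sum_a\Psi^a_1(w)\Psi^{*a}_2(w)$ is a sum of $k$ commuting fields of
square zero, so $e(w)^{k+1}=0$. In particular $e_{-1}^{k+1}\cdot1=0$. The
relations just listed define $L_k$ \cite[Corollary 10.4]{K1}, so $1=v_k$ generates
a copy of $L_k$. Applying $e(w)^{k+1}=0$ to $v_k$ gives $I_k\subset N_k$.

For $n<0$ the operator $x_n$ is multiplication by $\rho(\tx_n)\in\Lambda^2$ plus an
operator which does not raise the exterior degree. So
$F_s\subset\Lambda^{\le2s}$, and taking the component in $\Lambda^{2s}$ defines a
map $F_s/F_{s-1}\to\Lambda^{2s}$. This map sends the class of a polynomial $P\in R$
of $u$-degree $s$ to $\rho(P)$. Hence $N_k\subset\ker\rho$.
\end{proof}

\section{The ideal of relations}
\subsection{Intervals and weights.}
Put $\mu_{2r}=w^r$ and $\mu_{2r+1}=w^ry$. For $i,j\ge0$ let $g_{ij}$ be the
coefficient of $\mu_i\mu_j$ in $J(w,y)$. This is a generator of $R$, and \eqref{rho}
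says that for every generator $g$
\begin{equation}\label{rhog}
\rho(g)=\sum_{a=1}^k\ \sum_{(i,j):\,g_{ij}=g}\psi^a_i\phi^a_j.
\end{equation}
Each generator equals $g_{ij}$ for exactly one pair with $i\le j\le i+2$, and we
call $[i,j]$ its \emph{interval}:
$$
\begin{array}{c|ccc}
&\te_{-n-1}&\thh_{-n-1}&\tf_{-n-1}\\ \hline
n\text{ even}&[n,n]&[n,n+1]&[n+1,n+1]\\
n\text{ odd}&[n-1,n+1]&[n,n+1]&[n,n+2]
\end{array}
$$
The sum $i+j$ depends only on the generator $g_{ij}$. Define the \emph{weight}
$\omega(g_{ij})=(i+j)^2$ and extend it additively to monomials. We have the
rearrangement inequality
\begin{equation}\label{swap}
\omega(g_{ij}g_{i'j'})-\omega(g_{ij'}g_{i'j})=2(i'-i)(j'-j)>0
\quad\text{if } i<i',\ j<j'.
\end{equation}
The condition $i<i'$, $j<j'$ holds for two intervals, taken in a suitable order,
exactly when neither contains the other.

\begin{defin}
A monomial is a chain if the intervals of its factors are totally ordered by
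inclusion (repetitions are allowed). A monomial is admissible if it is not
divisible by a chain with $k+1$ factors.
\end{defin}

\subsection{A basis of $A_k$.}
\begin{lem}\label{span}
The admissible monomials span $A_k$.
\end{lem}
\begin{proof}
Let $P$ be the coefficient of $w^ny^b$ in $J(w,y)^{k+1}$. It is a sum, with positive
coefficients, of all monomials $g_{i_0j_0}\cdots g_{i_kj_k}$ whose $2k+2$ indices
have sum $2n+b$ and include exactly $b$ odd numbers. By \eqref{swap}, any monomial
of least weight in $P$ is a chain.

We claim that $P$ contains only one chain. A chain is determined by the multiset of
endpoints of its intervals, and any two of these endpoints differ by at most $2$.
Take two distinct chains in $P$ and cancel their common endpoints. What remains is
two disjoint non-empty multisets with the same sum, and they can be matched so that
parity is preserved. Hence there are $i,j$ in the first and $i',j'$ in the second
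with $i\ge i'+2$ and $j'\ge j+2$. Then
$$
i\ge i'+2\ge j'\ge j+2\ge i,
$$
so $i=j'$, contrary to disjointness.

Thus each chain with $k+1$ factors is the unique lightest monomial of a relation.
Modulo $I_k$, a non-admissible monomial is therefore a combination of heavier
monomials of the same $q$-degree. There are finitely many monomials of each
$q$-degree, so this rewriting terminates.
\end{proof}

\begin{lem}\label{indep}
The images under $\rho$ of the admissible monomials are linearly independent.
\end{lem}
\begin{proof}
Let $m$ be admissible. We split its factors into $k$ layers as in Mirsky's theorem
\cite{M}. List the factors by increasing length of interval, and put a factor in
layer $a$ if the longest increasing chain of factors in the list that ends with it
has $a$ terms. Then $1\le a\le k$, and within a layer no interval contains another.
So layer $a$ has the form $\prod_p g_{i^a_pj^a_p}$ with $i^a_1<i^a_2<\cdots$ and
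$j^a_1<j^a_2<\cdots$. It follows that
$$
\widehat m=\prod_{a=1}^k\prod_p\psi^a_{i^a_p}\phi^a_{j^a_p}\ne0.
$$

Let $m'$ be any monomial, and expand $\rho(m')$ by \eqref{rhog}. A term equal to
$\pm\widehat m$ pairs, for each $a$, the indices $i^a_p$ with the indices $j^a_p$ in
some order. So for some permutations $\pi_a$
$$
m'=\prod_a\prod_p g_{i^a_p\,j^a_{\pi_a(p)}}.
$$
By \eqref{swap}, $\omega(m')<\omega(m)$ unless every $\pi_a$ is the identity. In that
case $m'=m$ and the term is $+\widehat m$. Therefore $\widehat m$ has a positive
coefficient in $\rho(m)$, and coefficient zero in $\rho(m')$ whenever $m'\ne m$ and
$\omega(m')\ge\omega(m)$.

In a non-trivial combination of admissible monomials, choose $m$ of least weight.
Then $\widehat m$ occurs in the image of the combination.
\end{proof}

\begin{theo}\label{iso}
$I_k=N_k=\ker\rho$. Hence $L_k^{gr}\simeq A_k$, and the admissible monomials form a
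basis of this space.
\end{theo}
\begin{proof}
By Lemmas \ref{span} and \ref{indep}, the map $A_k\to\Lambda$ induced by $\rho$ is
injective. Now apply Lemma \ref{fock}.
\end{proof}

\section{The character formula}
\subsection{Leading terms.}
A \emph{cluster} is a pair $p=(x_p,l_p)$, made of a letter $x_p\in\{e,h,f\}$ and a
size $l_p\ge1$. A \emph{type} $\tau$ is a finite list of clusters, taken up to order.
Give each cluster its own variable $w_p$ and set
$$
X_\tau=\prod_{p\in\tau}\tx_p(w_p)^{l_p}.
$$

Fix a homogeneous component $R'$ of $R$ for the three gradings, of $u$-degree $s$
and $q$-degree $n$. It is finite-dimensional. We consider only the finitely many
types for which $X_\tau$ has the $u$- and $z$-degrees of $R'$. Order them totally, so
that $\sigma>\tau$ whenever
\begin{itemize}
\item $X_\sigma$ has fewer factors $\thh$ than $X_\tau$, or
\item it has equally many, and $\sum_{p\in\sigma}l_p^2>\sum_{p\in\tau}l_p^2$.
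\end{itemize}
Let $\theta\ne0$ be a linear functional on $R'$, extended by zero to the other
components. Each $\theta(X_\tau)$ is a homogeneous polynomial of degree $n-s$ in the
$w_p$. Not all of them vanish, since every monomial is a coefficient of some $X_\tau$.
We call the greatest $\tau$ with $\theta(X_\tau)\ne0$ the \emph{leading type} of
$\theta$, and this polynomial its \emph{leading term}.

For clusters $p,p'$ of sizes $l,l'\le k$ put
$$
d_{pp'}=\begin{cases}
2\min(l,l')&\text{if the letters are equal},\\
\max(0,l+l'-k)&\text{if exactly one letter is }h,\\
0&\text{if the letters are $e$ and $f$}.
\end{cases}
$$
Let $S_\tau$ be the ring of polynomials in the $w_p$ which are invariant under
permutations of equal clusters. If all sizes in $\tau$ are at most $k$, set
$$
\Delta_\tau=\prod_{p<p'}(w_p-w_{p'})^{d_{pp'}}.
$$
This polynomial lies in $S_\tau$, because $d_{pp'}$ is even for equal clusters.

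\begin{lem}\label{upper}
If $\theta$ kills $I_k$ and has leading type $\tau$, then all sizes in $\tau$ are at
most $k$, and $\theta(X_\tau)\in\Delta_\tau S_\tau$.
\end{lem}
\begin{proof}
Consider the coefficients of $y^j$ and $y^{2k+2-j}$ in $J(w,y)^{k+1}$. They show that,
modulo $I_k$, each series
\begin{equation}\label{mixed}
\tx(w)^{k+1-j}\thh(w)^j,\qquad x\in\{e,f\},\quad 0\le j\le k+1,
\end{equation}
is a combination of products with fewer factors $\thh$. By the choice of $\tau$, the
functional $\theta$ kills all products of currents with fewer factors $\thh$ than
$X_\tau$. So it also kills every product which has as many factors $\thh$ as $X_\tau$
and is divisible by a series \eqref{mixed}. In particular all sizes are at most $k$.

Since $\theta(X_\tau)\in S_\tau$, it remains to take two clusters $p,p'$, with sizes
$l,l'$ and variables $w,w'$, and prove divisibility by $(w-w')^{d_{pp'}}$. The other
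factors of $X_\tau$ stay unchanged throughout.

Let the letters be $x\in\{e,f\}$ and $h$. The series $\delta=\thh(w')-\thh(w)$ is
divisible by $w-w'$. In the binomial expansion of $\tx(w)^l(\thh(w)+\delta)^{l'}$, the
term with $\delta^j$ is killed by $\theta$ if $l+l'-j>k$. The other terms are divisible
by $(w-w')^{d_{pp'}}$.

Let both letters be $x$, with $l\ge l'$, and put
$M=\{0,\dots,l'\}\cup\{l+1,\dots,l+l'\}$. The $2l'$ equations
$\sum_{j\in M}c_jj^r=0$, $0\le r<2l'$, have a solution with $c_{l'}=1$, because the
other $2l'$ unknowns enter through a Vandermonde matrix. Then $(T-1)^{2l'}$ divides
$\sum_j c_jT^j$, so
$$
\sum_{j\in M}c_j\,\tx(w)^{l+l'-j}\,\tx(w')^j
$$
is divisible by $(\tx(w')-\tx(w))^{2l'}$, and hence by $(w-w')^{2l'}$. The term $j=l'$
gives $X_\tau$. Every other term has $(l+l'-j)^2+j^2>l^2+(l')^2$, so it gives a greater
type and is killed by $\theta$.
\end{proof}

For the converse we use the commuting series
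$$
\chi^a_e=\psi^a_+\phi^a_+,\qquad
\chi^a_h=\psi^{k+1-a}_+\phi^{k+1-a}_-,\qquad
\chi^a_f=\psi^a_-\phi^a_-,
$$
each of which has square zero. By \eqref{rho},
\begin{equation}\label{chi}
\rho(\te)=\sum_a\chi^a_e,\qquad
\rho(\thh)=\sum_a\chi^a_h+\sum_a\psi^a_-\phi^a_+,\qquad
\rho(\tf)=\sum_a\chi^a_f.
\end{equation}

\begin{lem}\label{lower}
Let all sizes in $\tau$ be at most $k$. Every non-zero homogeneous element of
$\Delta_\tau S_\tau$ of degree $n-s$ is the leading term of a functional which kills
$\ker\rho$ and has leading type $\tau$.
\end{lem}
\begin{proof}
Put $Y_\tau=\prod_{p\in\tau}\prod_{a=1}^{l_p}\chi^a_{x_p}(w_p)$. Grade $\Lambda$ by the
number of generators taken from each of the $4k$ series $\psi^a_\pm,\phi^a_\pm$. Let
$\pr$ be the projection onto the multidegree of $Y_\tau$. We claim that
\begin{equation}\label{triang}
\pr\rho(X_\tau)=\Bigl(\prod_p l_p!\Bigr)Y_\tau,\qquad
\pr\rho(X_\sigma)=0\quad\text{for }\sigma>\tau.
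\end{equation}

Let $\sigma\ge\tau$. Expand $\rho(X_\sigma)$ by \eqref{chi} and take a non-zero term
with the multidegree of $Y_\tau$. In this term the number of $\psi_+$'s minus the
number of $\phi_+$'s equals the number of factors $\thh$ in $X_\tau$. Each $\thh$ of
$X_\sigma$ contributes $\pm1$ to this difference, and $\te$, $\tf$ contribute $0$. So
$X_\sigma$ has exactly as many factors $\thh$ as $X_\tau$, and the term is a product of
$\chi$'s.

The multidegree of such a product determines how often each $\chi^a_x$ occurs. Hence
the sum of $2a-1$ over the factors $\chi^a_x$ of our term is $\sum_{p\in\tau}l_p^2$. A
cluster of $\sigma$ of size $l$ uses $l$ distinct superscripts. It therefore
contributes at least $l^2$, with equality only for the superscripts $1,\dots,l$. As
$\sigma\ge\tau$, equality holds for every cluster. Counting the occurrences of
$\chi^a_x$, we see that $\sigma$ and $\tau$ have equally many $x$-clusters of size at
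least $a$, for all $x$ and $a$. Thus $\sigma=\tau$ and the term is $Y_\tau$. This proves
\eqref{triang}.

It now suffices to obtain each element of $\Delta_\tau S_\tau$ as $\eta(Y_\tau)$ for a
functional $\eta$ on $\Lambda$, for then a multiple of $\eta\circ\pr\circ\rho|_{R'}$ is as
required. For each of the $4k$ series $\xi$, let $P(\xi)$ be the set of $p$ such that
$\xi(w_p)$ occurs in $Y_\tau$. Then
$$
Y_\tau=\pm\prod_\xi\prod_{p\in P(\xi)}\xi(w_p).
$$
The coefficients of the exterior monomials in $\prod_{p\in P(\xi)}\xi(w_p)$ are the
determinants $\det(w_p^{r_i})$. They span all products of the Vandermonde determinant
of $P(\xi)$ with a symmetric polynomial in the same variables. Two clusters $p,p'$ lie
together in exactly $d_{pp'}$ of the sets $P(\xi)$, so these Vandermonde determinants
multiply to $\pm\Delta_\tau$. Hence the polynomials $\eta(Y_\tau)$ fill $\Delta_\tau S$,
where $S$ is the ring generated by the power sums over the sets $P(\xi)$. The sets
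$$
P(\phi^a_+),\qquad P(\psi^{k+1-a}_+)\setminus P(\phi^{k+1-a}_+),\qquad P(\psi^a_-)
$$
consist of the $e$-, $h$- and $f$-clusters of size at least $a$, and
$P(\phi^a_+)\subset P(\psi^a_+)$. By subtraction, $S$ contains the power sums over each
class of equal clusters. So $S\supset S_\tau$.
\end{proof}

\subsection{The character of $L_k^{gr}$.}
\begin{theo}\label{char}
The characters of $L_k^{gr}$, $A_k$ and $\rho(R)$ all equal \eqref{formula}.
\end{theo}
\begin{proof}
Let $U$ be the space of functionals on $R'$ which kill one of the three ideals
$I_k\subset N_k\subset\ker\rho$. Filter $U$ by leading type. By Lemmas \ref{upper} and
\ref{lower}, the quotient at $\tau$ is zero if some size exceeds $k$. Otherwise it is
the part of $\Delta_\tau S_\tau$ of degree $n-s$. This description is the same for all
three ideals, so they coincide.

Let $n^+_l$, $n^0_l$, $n^-_l$ be the numbers of clusters $(e,l)$, $(h,l)$, $(f,l)$ in
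$\tau$. The Hilbert series of $S_\tau$ is $1/(q)_{\bn^+}(q)_{\bn^0}(q)_{\bn^-}$. Since
$d_{pp}=2l_p$,
$$
s+\deg\Delta_\tau=\frac12\sum_{p,p'\in\tau}d_{pp'},
$$
which is the exponent of $q$ in \eqref{formula}. So $\tau$ contributes exactly the
summand of \eqref{formula} indexed by $(\bn^+,\bn^0,\bn^-)$.
\end{proof}

\subsection{The spaces $B_k$, $C_k$ and $D_k$.}\label{BCD}
Parts (1) and (2) are now proved. For (3) we recall the definitions from \cite{F}.

The algebra $B_k$ is the quotient of $R$ by the coefficients of the series \eqref{mixed}.

The algebra $C_k$ is generated by commuting variables $\tx^{[l]}_{-r-l}$, where
$1\le l\le k$ and $r\ge0$. Such a variable has the degrees of the coefficient of $w^r$
in $\tx(w)^l$. For $p=(x,l)$ write $c_p(w)=\sum_r\tx^{[l]}_{-r-l}w^r$. The relations are
$\partial^\alpha c_p(w)\,\partial^\beta c_{p'}(w)=0$ for $\alpha+\beta<d_{pp'}$.

Finally, take the lattice with basis $\gamma^a_x$, where $1\le a\le k$ and $x=e,h,f$,
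whose non-zero scalar products are $(\gamma^a_x,\gamma^a_x)=2$ and
$(\gamma^a_e,\gamma^{k+1-a}_h)=(\gamma^a_f,\gamma^{k+1-a}_h)=1$. In its vertex algebra,
$D_k$ is the subspace generated from the vacuum by the coefficients of the three sums
of vertex operators $\sum_a\Gamma_{\gamma^a_x}(w)$, graded like the currents $\tx(w)$.

\begin{prop}
The characters of $B_k$, $C_k$ and $D_k$ equal \eqref{formula}.
\end{prop}
\begin{proof}
Define $\rho':R\to\Lambda$ by $\tx(w)\mapsto\sum_a\chi^a_x(w)$. It kills the series
\eqref{mixed}: every term of the image contains $k+1$ factors $\psi^a_+(w)$, or $k+1$
factors $\phi^a_-(w)$. The proofs of Lemmas \ref{upper} and \ref{lower} apply unchanged
to the ideal of $B_k$ and to $\rho'$. As in Theorem \ref{char}, we get
$B_k\simeq\rho'(R)$, with character \eqref{formula}.

Take $\Z^{4k}$ with an orthonormal basis labelled by the series $\xi$. Send $\gamma^a_x$
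to the sum of the two basis vectors which label the factors of $\chi^a_x$. This is an
isometric embedding. By the boson--fermion correspondence \cite[Chapter 5]{K2}, the
vertex operators of the basis vectors generate a copy of $\Lambda$ from the vacuum, and
act on it as multiplication by the series $\xi(w)$. Then $\Gamma_{\gamma^a_x}(w)$ acts
as $\pm\chi^a_x(w)$, and the signs are removed by rescaling the fermions. Hence
$D_k\simeq\rho'(R)$.

For a type $\tau$, a graded functional on the polynomial ring in the
$\tx^{[l]}_{-r-l}$ takes an arbitrary value in $S_\tau$ on $\prod_{p\in\tau}c_p(w_p)$,
and these values determine it. It kills the relations of $C_k$ exactly when each value
vanishes to order $d_{pp'}$ on every diagonal $w_p=w_{p'}$. So the graded dual of $C_k$
is $\bigoplus_\tau\Delta_\tau S_\tau$, whose character was computed above.
\end{proof}

\end{document}
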